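\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\D}{\mathcal{D}(\Omega)}
\newcommand{\Ge}{G_f^\varepsilon}
\newcommand{\tws}{\xrightarrow{\,2\,}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Homogenization of linearized ionic transport in random porous media:
a short proof through the fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikeli\'c and Piatnitski homogenized the linearized equations of an $N$-component
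electrolyte flowing through a random disperse porous medium. We give a short,
self-contained proof of their theorem. With the velocity and the ionic fluxes as
unknowns, the system is symmetric and the pressure is one of $N+1$ potentials. One
cut-off identity makes all the potentials compact, and one family of test fields
identifies the limit. No restriction operator, uniform extension operator or two-scale
compactness theorem for gradients is needed. The effective tensor is a Gram matrix,
which gives Onsager's relations. Strong convergence of the fluxes follows as well.
\end{abstract}

\section{Introduction}

In a charged porous solid filled with an electrolyte, an electric field moves the
solvent and a pressure drop produces a current. Close to equilibrium these effects are
described by the linearized model of O'Brien \& White \cite{OBW}. For periodic media,
Looker \& Carnie \cite{LC} upscaled the model by formal expansions, and Allaire et al
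\cite{AMP} proved convergence and the positive definiteness of the effective tensor.
For random media, Darcy's law for an uncharged fluid was derived by Beliaev \& Kozlov
\cite{BK} and Wright \cite{W}. The electrokinetic system was homogenized by Mikeli\'c
\& Piatnitski \cite[Theorem 15]{MP}.

Our aim is a simpler proof of this last result. We take the dimensionless equations
from \cite{MP}. In the pore space $\Ge$ of a smooth bounded domain $G\subset\R^d$,
$d\ge2$, they are
\begin{gather}
\ep^2\Delta\bu^\ep-\nabla P^\ep=\bff^*-\sum_{j=1}^Nz_jn_j^\ep(\nabla\Phi_j^\ep+\bE),
\qquad \dv\bu^\ep=0,\label{stokes}\\
\dv J_j^\ep=0,\qquad
J_j^\ep:=n_j^\ep\Big(\bu^\ep+\frac{z_j}{\Pe_j}(\nabla\Phi_j^\ep+\bE)\Big),
\qquad j=1,\dots,N,\label{nernst}\\
\bu^\ep=0\ \text{ on }\partial\Ge,\qquad
J_j^\ep\cdot\nu=0\ \text{ on }\partial\Ge\setminus\partial G,\qquad
\Phi_j^\ep=0\ \text{ on }\partial G.\label{bc}
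\end{gather}
The unknowns are the velocity $\bu^\ep$, the pressure $P^\ep$ and the ionic potentials
$\Phi_j^\ep$. The data are the valences $z_j\ne0$, the P\'eclet numbers $\Pe_j>0$, the
equilibrium concentrations $n_j^\ep$, and the applied force and field
$\bff^*,\bE\in L^2(G)^d$.

The only proof we know of, that of \cite{MP}, uses a non-symmetric formulation in
$(\bu^\ep,\Phi^\ep_j)$. It needs a uniform $H^1$ extension operator for the ionic
potentials and a random version of Tartar's restriction operator for the pressure. It
also needs a description of the two-scale limits of gradients in a perforated domain,
which rests on density and connectedness properties in the probability space and on the
non-degeneracy of the homogenized Neumann problem. Onsager's relations are then
checked on two families of cell problems.

We avoid all of this by treating the solvent as species number $0$, as in
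Table~\ref{tab}.
\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
species $\alpha$&flux $J_\alpha^\ep$&potential $\pi_\alpha^\ep$&force $\bff_\alpha$\\ \hline
$0$ (solvent)&$\bu^\ep$&$P^\ep$&$\bff^*$\\
$j=1,\dots,N$ (ions)&$J_j^\ep$&$-z_j\Phi_j^\ep$&$-z_j\bE$\\ \hline
\end{tabular}
\caption{The components of $J^\ep$, $\pi^\ep$ and $\bff$.}\label{tab}
\end{table}
The proof then has three steps.
\begin{enumerate}
\item The fluxes satisfy one identity, \eqref{flux}, whose left side is symmetric and
coercive.
\item The cut-off identity \eqref{cut} makes all $N+1$ potentials compact in $L^2(G)$.
\item When \eqref{flux} is tested with stationary solenoidal fields, no derivative
falls on the potentials, so we can pass to the limit.
\end{enumerate}
We work with one realization at a time, so the almost sure convergence of the pressure
needs no further argument.

Several ingredients are borrowed. The symmetric form is the dissipation of Onsager
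\cite{O}; for electrolytes see Xu et al \cite{XSL}. Dual formulations in terms of
fluxes are classical in homogenization (Jikov et al \cite{JKO}), and so are solenoidal
test fields for Darcy's law \cite{T,BK,W}. Extending the pressure by local averages is
due to Lipton \& Avellaneda \cite{LA}, and the passage from \eqref{dual} to strong
convergence is due to Tartar \cite{T}. In the periodic case, Lozinski \cite{L} also
replaces the restriction operator by local estimates, through a discrete inf-sup
condition. Two-scale convergence for a fixed realization comes from Zhikov \&
Piatnitski \cite{ZP}; Heida et al \cite{HNV} compare it with convergence in the mean.

Section~\ref{sec2} describes the medium and its equilibrium state. The homogenization
result, Theorem~\ref{main}, is stated and proved in Section~\ref{sec3}. Onsager's
relations and the strong convergence of the fluxes, which are Proposition 23 and
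Theorem 27 of \cite{MP}, are deduced in Sections~\ref{sec4} and~\ref{sec5}.

\section{Description of the problem}\label{sec2}

Throughout, $c$ and $C$ are positive deterministic constants independent of
$\ep\in(0,1]$.

\subsection{Stationary fields and two-scale convergence}\label{s21}

Let $(\Omega,\Xi,\mathbb P)$ be a probability space with $L^2(\Omega)$ separable. Let
$\mathcal T$ be a measurable, measure preserving and ergodic action of $\R^d$ on it.
For a function $\psi$ of $\omega$, or of $(x,\omega)$, we write
$[\psi]_\ep(x)=\psi(x,\mathcal T(x/\ep)\omega)$. The map $\psi\mapsto[\psi]_\ep$ is an
isometry of $L^2(G\times\Omega)$. We call $[\psi]_1$ the realization of $\psi$.

Let $\nabla_\omega=(D_1,\dots,D_d)$ be the generators of $\mathcal T$ in $L^2(\Omega)$,
with common domain $\D$. We use the following standard facts
\cite[Chapter 7]{JKO}, \cite{BMW}.
\begin{itemize}
\item If $g\in\D$, then $\E\nabla_\omega g=0$, and a.s.\ $[g]_\ep\in H^1_{loc}$ with
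$\ep\nabla[g]_\ep=[\nabla_\omega g]_\ep$.
\item If $v,h_i\in L^2(\Omega)$ and $\E(vD_ig)=-\E(h_ig)$ for all $g\in\D$ and all $i$,
then $v\in\D$ and $D_iv=h_i$.
\item A field $v\in L^2(\Omega)^d$ is orthogonal to $\nabla_\omega\D$ if and only if
its realizations are a.s.\ divergence free. We then write $\dv_\omega v=0$.
\item (Birkhoff) If $g\in L^1(\Omega)$, then a.s.\ $[g]_\ep\rightharpoonup\E g$ weakly
in $L^1(G)$.
\end{itemize}

A bounded family $v^\ep\in L^2(G\times\Omega)$ converges to $v$ \emph{two-scale in the
mean} \cite{BMW} if $\E\int_Gv^\ep[\psi]_\ep\to\E\int_Gv\psi$ for every
$\psi\in L^2(G\times\Omega)$.

For a single realization, fix a countable dense set $\mathcal C\subset L^2(\Omega)$
containing $1$. Call $\omega$ \emph{typical} if Birkhoff's convergence holds for all
products $gh$ with $g,h\in\mathcal C$. Almost every $\omega$ is typical, and then
$[g]_\ep\rightharpoonup\E g$ in $L^2(G)$ for $g\in\mathcal C$. For typical $\omega$,
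$v^\ep$ bounded in $L^2(G)$ and $v\in L^2(G\times\Omega)$, we write $v^\ep\tws v$ if
\[
\int_Gv^\ep\varphi\,[g]_\ep\,dx\to\int_G\varphi\,\E(vg)\,dx
\qquad\text{for all }\varphi\in C_c^\infty(G),\ g\in\mathcal C .
\]
This implies $v^\ep\rightharpoonup\E v$ in $L^2(G)$.

\begin{lemma}\label{twoscale}
\emph{(a)} For typical $\omega$, every bounded sequence $v^\ep$ in $L^2(G)$ has a
subsequence with $v^\ep\tws v$ for some $v$.

\emph{(b)} If a.s.\ $\|v^\ep\|_{L^2(G)}\le C$ and $v^\ep\tws v$, with the same $v$ for
almost all realizations, then $v^\ep\to v$ two-scale in the mean.
\end{lemma}

\begin{proof}
Let $\psi$ be a finite sum of products $\varphi g$. Such sums are dense in
$L^2(G\times\Omega)$.

(a) Since $C^\infty_c(G)$ is separable for the uniform norm, a diagonal argument makes
$\ell(\psi)=\lim\int_Gv^\ep[\psi]_\ep$ exist for all these $\psi$. Moreover
$|\ell(\psi)|\le C\lim\|[\psi]_\ep\|_{L^2(G)}=C\|\psi\|_{L^2(G\times\Omega)}$. Riesz's
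theorem gives $v$.

(b) The random variables $\int_Gv^\ep[\psi]_\ep$ converge a.s.\ and are bounded in
$L^2(\Omega)$, so their expectations converge. Conclude by density and the isometry
property.
\end{proof}

\subsection{The random porous medium}

Let $\mathcal F\in\Xi$ with $0<\mathbb P(\mathcal F)<1$, let $\chi$ be its indicator,
and put $\mathcal M=\Omega\setminus\mathcal F$. The fluid occupies
$F(\omega)=\{y:\mathcal T(y)\omega\in\mathcal F\}$, with outward normal $\nu$, and the
solid occupies $M(\omega)=\R^d\setminus F(\omega)$. The hypotheses of \cite{MP} are
that a.s.\ $F$ is open and connected and that, with deterministic constants:
\begin{itemize}
\item[\bf R1.] $M$ consists of the closures of disjoint bounded $C^2$ domains $M_k$,
the grains;
\item[\bf R2.] the curvatures of the grains are bounded;
\item[\bf R3.] the distances between grains are bounded away from zero;
\item[\bf R4.] the diameters of the grains are bounded;
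\item[\bf R5.] every ball of some fixed radius meets $M$.
\end{itemize}
As in \cite[proof of Proposition 7]{MP}, R1--R3 are understood to make
$\delta=\dist(\cdot,M)$ of class $C^2$ in a fluid layer of deterministic
width.\footnote{That is, a grain does not come arbitrarily close to itself. The bounded
equilibrium potential of \cite{MP} requires this reading: a slit with uniformly charged
faces must hold an ionic charge of order one, however small its volume.}
Thus we can fix $\rho<1/3$, smaller than a sixth of the distance between grains, such
that $\delta(p-t\nu(p))=t$ for $p\in\partial F$, $0\le t\le3\rho$, and
$|\nabla^2\delta|\le C$ on the disjoint \emph{collars}
\[
Y_k=\{y:\ 0<\dist(y,M_k)<2\rho\}.
\]
Fix a smooth function $\vartheta$ equal to $1$ near $0$ and to $0$ on $[\rho,\infty)$.
The cut-offs $\theta_k=\vartheta(\dist(\cdot,M_k))$ are uniformly bounded in
$C^2(\R^d)$.

A grain is \emph{retained} if $\ep M_k\subset\{x\in G:\dist(x,\partial G)\ge\ep\}$. The
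pore space $\Ge$ is $G$ minus the retained grains $\ep\overline{M_k}$, and it contains
their collars $\ep Y_k$. Its indicator $\chi^\ep$ equals $[\chi]_\ep$ in $G$, except
within distance $C\ep$ of $\partial G$.

We need one result on the divergence, Bogovski\u\i's theorem
\cite[Lemma III.3.1, Theorem III.3.1]{Ga}. On a bounded Lipschitz domain $U$, the map
$\dv:H_0^1(U)^d\to L_0^2(U)$ has a bounded linear right inverse, where $L^2_0$ denotes
functions of mean zero. If $U$ is star-shaped with respect to a ball of radius $r$, the
bound on the gradient depends only on $d$ and $\operatorname{diam}U/r$. Hence, with
$\langle q\rangle_U$ the mean of $q\in L^2(U)$,
\begin{equation}\label{necas}
\|q-\langle q\rangle_U\|_{L^2(U)}\le C\|\nabla q\|_{-1,U},\qquad
\|\nabla q\|_{-1,U}:=\sup_{0\ne\phi\in H_0^1(U)^d}
\frac{\int_Uq\dv\phi}{\|\nabla\phi\|_{L^2(U)}} .
\end{equation}
This inequality is invariant under dilations.

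\begin{lemma}\label{geom}
\emph{(a)} We have $\|v\|_{L^2}\le C\ep\|\nabla v\|_{L^2}$ for $v\in H_0^1(\Ge)$, and
$\E v^2\le C\,\E|\nabla_\omega v|^2$ for $v\in\D$ vanishing on $\mathcal M$.

\emph{(b)} The collars are connected, and \eqref{necas} holds on each of them with a
deterministic constant.
\end{lemma}

\begin{proof}
(a) Let $v\in H^1_{loc}(\R^d)$ vanish on $M$, or outside $\ep^{-1}\Ge$. By R4 and R5
there is a deterministic $R$ such that every ball $B_{R-2}$ contains a grain. We claim
that the concentric ball $B_R$ contains a set $U$ with $|U|\ge c$ and
$\|v\|_{L^2(U)}\le C\|\nabla v\|_{L^2(B_R)}$. If $v$ vanishes on the grain, then by R2
its trace vanishes on a graph of fixed size and slope, and we integrate along parallel
segments issued from this graph. Otherwise the grain is not retained, so $B_{R-1}$
meets the complement of $\ep^{-1}G$. Since $G$ is smooth, we can then take
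$U=B_R\setminus\ep^{-1}G$. The Poincar\'e--Wirtinger inequality now gives
$\int_{B_R}v^2\le C\int_{B_R}|\nabla v|^2$. Integrating over the centre and rescaling
proves the first inequality. Taking expectations proves the second.

(b) As $M_k$ and $F$ are connected, so is $\partial M_k$, by the Jordan--Brouwer
theorem. Hence $\Sigma=\{p-\rho\nu(p):p\in\partial M_k\}$ is connected, and so is
$Y_k=\bigcup_{y\in\Sigma}B(y,\rho)$. By R4, $\Sigma$ is covered by at most $C$ sets
$\Sigma_i=\Sigma\cap B(y_i,\rho/2)$ with $y_i\in\Sigma$. The domain
$U_i=\bigcup_{y\in\Sigma_i}B(y,\rho)$ has diameter at most $3\rho$ and is star-shaped
with respect to $B(y_i,\rho/2)$. Therefore
$\|q-\langle q\rangle_{U_i}\|_{L^2(U_i)}\le C\|\nabla q\|_{-1,Y_k}$. If $\Sigma_i$ meets
$\Sigma_l$, then $U_i\cap U_l$ contains a ball of radius $\rho$, whence
$|\langle q\rangle_{U_i}-\langle q\rangle_{U_l}|\le C\|\nabla q\|_{-1,Y_k}$. Since
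$\Sigma$ is connected, this bound extends to all $i,l$. Summing over $i$ gives
$\|q-\langle q\rangle_{U_1}\|_{L^2(Y_k)}\le C\|\nabla q\|_{-1,Y_k}$, which implies
\eqref{necas}.
\end{proof}

\subsection{The equilibrium concentrations}

The coefficients in \eqref{stokes}--\eqref{nernst} are $n_j^\ep=[n_j]_\ep$, where
$n_j=n_j^ce^{-z_j\Psi^0}$ and the realizations of $\Psi^0$ solve the
Poisson--Boltzmann problem
\begin{equation}\label{pb}
-\Delta\Psi+\Gamma(\Psi)=0\ \text{ in }F,\qquad
\nabla\Psi\cdot\nu=-N_\sigma\sigma\ \text{ on }\partial F .
\end{equation}
Here $\Gamma(t)=-\beta\sum_jz_jn_j^ce^{-z_jt}$ with constants $\beta,n_j^c>0$, and the
surface charge is stationary with $|N_\sigma\sigma|\le s$ for a constant $s$. The
valences take both signs, so $\Gamma'\ge\lambda>0$. We put $\Psi^0=0$ on $\mathcal M$;
any bounded extension would do. The later sections use only the bounds
$c\le n_j\le C$, which come from the following proposition.

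\begin{proposition}
Almost surely, \eqref{pb} has exactly one bounded weak solution. It is the realization
of a random variable $\Psi^0\in L^\infty(\mathcal F)$.
\end{proposition}

\begin{proof}
As in \cite{MP}, we build a barrier from the distance. The function
$h=-\delta\,\vartheta(\delta)$ is bounded in $C^2(\overline F)$ and
$\nabla h\cdot\nu=1$. For a large deterministic $A$, the function $w=A+sh$ is thus a
positive supersolution of \eqref{pb}, and $-w$ is a subsolution. Given $L\ge\sup w$,
let $\Gamma_L$ equal $\Gamma$ on $[-L,L]$ and continue it with slope $\lambda$. Put
$m(y)=e^{-\sqrt\lambda|y|}$, and seek $\Psi$ in the weighted space $H^1(F;m\,dy)$ with
\begin{equation}\label{pbw}
\int_F\nabla\Psi\cdot\nabla(m\phi)+\Gamma_L(\Psi)m\phi
=-N_\sigma\int_{\partial F}\sigma m\phi\qquad\text{for all }\phi\in H^1(F;m\,dy).
\end{equation}
The right side is a bounded functional, by the divergence theorem for
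$m|\phi|\nabla h$. The left side is a Lipschitz operator, which is strongly monotone
because
\begin{equation}\label{mono}
\nabla\phi\cdot\nabla(m\phi)+\lambda m\phi^2\ge\tfrac12m\,(|\nabla\phi|^2+\lambda\phi^2).
\end{equation}
So \eqref{pbw} has a unique solution. Subtract the inequality satisfied by $w$ and take
$\phi=(\Psi-w)^+$. Then \eqref{mono} gives $\Psi\le w$, and likewise $\Psi\ge-w$. Hence
$\Psi$ solves \eqref{pb} and $|\Psi|\le C$.

Conversely, any bounded solution of \eqref{pb} has uniformly bounded energy on unit
balls, by Caccioppoli's inequality. It therefore solves \eqref{pbw} for large $L$.
This proves uniqueness, and uniqueness implies stationarity.
\end{proof}

\section{Homogenization}\label{sec3}

Let $W^\ep=\{\phi\in H^1(\Ge):\phi=0\text{ on }\partial G\}$. A solution of
\eqref{stokes}--\eqref{bc} consists of a divergence free $\bu^\ep\in H_0^1(\Ge)^d$, of
$P^\ep\in L^2(\Ge)$ and of $\Phi_j^\ep\in W^\ep$ such that
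\begin{gather}
\int_{\Ge}\ep^2\nabla\bu^\ep:\nabla\xi-\sum_jz_jn_j^\ep(\nabla\Phi_j^\ep+\bE)\cdot\xi
=\int_{\Ge}P^\ep\dv\xi-\bff^*\cdot\xi,\label{weak1}\\
z_j\int_{\Ge}J_j^\ep\cdot\nabla\phi_j=0,\label{weak2}
\end{gather}
for all $\xi\in H_0^1(\Ge)^d$ and $\phi_j\in W^\ep$. The sum of these equations, for
$\dv\xi=0$, is the variational problem of \cite{MP}. Its coupling terms are
skew-symmetric, and $\Ge$ is connected because the collars are. The theorems of
Lax--Milgram and de Rham thus give a solution, unique up to a constant in $P^\ep$.

We now pass to the variables of Table~\ref{tab}. Fluxes $K=(K_0,\dots,K_N)$ belong to
$\mathcal K^\ep=H_0^1(\Ge)^d\times L^2(\Ge)^{dN}$ and are extended by zero. Define
\begin{gather*}
Q(J,K)=\sum_{j=1}^N\frac{\Pe_j}{n_j}(J_j-n_jJ_0)\cdot(K_j-n_jK_0),\\
a_\ep(J,K)=\int_G\ep^2\nabla J_0:\nabla K_0+Q^\ep(J,K),
\end{gather*}
where $Q^\ep$ is $Q$ with $n_j^\ep$ in place of $n_j$. The form $a_\ep$ is the viscous
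dissipation plus the friction of the ions against the solvent. By
Lemma~\ref{geom}(a),
\begin{equation}\label{coer}
a_\ep(K,K)\ge c\big(\|K\|^2_{L^2(G)}+\ep^2\|\nabla K_0\|^2_{L^2(G)}\big).
\end{equation}

\begin{proposition}
For all $K\in\mathcal K^\ep$ and $\psi\in H^1(G)\times H_0^1(G)^N$,
\begin{gather}
a_\ep(J^\ep,K)=\int_{\Ge}\pi_0^\ep\dv K_0-\sum_{j=1}^N\nabla\pi_j^\ep\cdot K_j-\bff\cdot K,
\label{flux}\\
\int_GJ^\ep\cdot\nabla\psi=0,\qquad a_\ep(J^\ep,J^\ep)=-\int_G\bff\cdot J^\ep,\label{cons}\\
\|J^\ep\|_{L^2(G)}+\ep\|\nabla\bu^\ep\|_{L^2(G)}+\sum_j\|\nabla\Phi_j^\ep\|_{L^2(\Ge)}\le C .
\label{apriori}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{nernst},
$Q^\ep(J^\ep,K)=\sum_jz_j(\nabla\Phi_j^\ep+\bE)\cdot(K_j-n_j^\ep K_0)$. So
\eqref{flux} is \eqref{weak1} with $\xi=K_0$. Both identities in \eqref{cons} follow
from \eqref{weak2} and $\dv\bu^\ep=0$, the second by taking $K=J^\ep$ in \eqref{flux}.
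With \eqref{coer} this bounds $J^\ep$ and $\ep\nabla\bu^\ep$, and then \eqref{nernst}
bounds $\nabla\Phi_j^\ep$.
\end{proof}

For $q\in L^2(\Ge)$, let $\tilde q$ be the extension of $q$ to $G$ that equals
$q_k=\langle q\rangle_{\ep Y_k}$ in the retained grain $\ep M_k$. We normalize the
pressure by $\int_G\tilde P^\ep=0$ and put
\[
Z=\big(H^1(G)\cap L^2_0(G)\big)\times H_0^1(G)^N .
\]

\begin{lemma}\label{compact}
Almost surely, $\|\tilde\pi^\ep\|_{L^2(G)}\le C$, and every sequence $\ep\to0$ has a
subsequence along which $\tilde\pi^\ep$ converges strongly in $L^2(G)$ to an element
of $Z$.
\end{lemma}

\begin{proof}
Let $q=\pi_\alpha^\ep$. The test fields $\phi$ range over $H_0^1(G)^d$ if $\alpha=0$,
and over $H^1(G)^d$ if $\alpha\ge1$. Put
$\|\phi\|_\ep=\|\phi\|_{L^2(G)}+\ep\|\nabla\phi\|_{L^2(G)}$. We claim that
\begin{equation}\label{dual}
\Big|\int_G\tilde q\dv\phi\Big|\le C\|\phi\|_\ep .
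\end{equation}
If $\phi$ vanishes on the retained grains, this follows from \eqref{apriori}: use
\eqref{weak1} for $\alpha=0$, and integrate by parts for $\alpha\ge1$. In particular
$\|\nabla q\|_{-1,\Ge}\le C\ep$, by Lemma~\ref{geom}(a). The spaces $H_0^1(\ep Y_k)^d$
are mutually orthogonal, so Lemma~\ref{geom}(b) gives
\begin{equation}\label{osc}
\sum_k\|q-q_k\|^2_{L^2(\ep Y_k)}\le C\sum_k\|\nabla q\|^2_{-1,\ep Y_k}
\le C\|\nabla q\|^2_{-1,\Ge}\le C\ep^2 ,
\end{equation}
where $k$ runs over the retained grains. Let $\theta_k^\ep=\theta_k(\cdot/\ep)$ and
$\theta^\ep=\sum_k\theta^\ep_k$. For any $\phi$ we have
$\int_G\dv(\theta_k^\ep\phi)=0$, and $\tilde q-q_k$ vanishes on $\ep M_k$. Hence
\begin{equation}\label{cut}
\int_G\tilde q\dv\phi=\int_G\tilde q\dv\big((1-\theta^\ep)\phi\big)
+\sum_k\int_{\ep Y_k}(q-q_k)\dv(\theta_k^\ep\phi).
\end{equation}
Note that $\|\theta^\ep\phi\|_\ep\le C\|\phi\|_\ep$. The first term falls under the case
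already treated. By \eqref{osc}, the second is at most
$C\ep\|\nabla(\theta^\ep\phi)\|_{L^2}\le C\|\phi\|_\ep$. This proves \eqref{dual}.

Let $\mathcal R:L^2_0(G)\to H^1_0(G)^d$ be a bounded right inverse of the divergence.
For $\alpha\ge1$, extend it to $L^2(G)$ by $\mathcal R1=x/d$. Taking
$\phi=\mathcal R\tilde q$ gives $\|\tilde q\|_{L^2}\le C$, so
$\tilde q\rightharpoonup q^0$ along a subsequence. Then $\phi=\mathcal R(\tilde q-q^0)$
tends weakly to $0$ in $H^1$, and $\|\phi\|_\ep\to0$ by Rellich's theorem. Thus
$\int_G\tilde q(\tilde q-q^0)\to0$, and the convergence is strong.

In the limit, \eqref{dual} reads $|\int_Gq^0\dv\phi|\le C\|\phi\|_{L^2}$. For
$\alpha=0$ this says that $q^0\in H^1(G)$. For $\alpha\ge1$ it says that the extension
of $q^0$ by zero is in $H^1(\R^d)$, that is, $q^0\in H_0^1(G)$.
\end{proof}

To state the theorem, we extend functions on $\mathcal F$ by zero. Let $X$ be the
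closure of $\{\chi\nabla_\omega g:g\in\D\}$ in $L^2(\mathcal F)^d$. Its orthogonal
complement $X^\perp$ in $L^2(\mathcal F)^d$ consists of the fields $v$ with $v=0$ on
$\mathcal M$ and $\dv_\omega v=0$. Put $\mathcal W=X^\perp\cap\D^d$.

\begin{theorem}[{\cite[Theorem 15]{MP}}]\label{main}
Assume \emph{R1--R5} and let $\bff^*,\bE\in L^2(G)^d$. There is a unique
\[
(\bu^0,P^0,\{\Phi_j^0,\Phi_j^1\})\in L^2(G;\mathcal W)\times L_0^2(G)\times
\big(H_0^1(G)\times L^2(G;X)\big)^N
\]
that solves the two-scale problem
\begin{gather}
-\Delta_\omega\bu^0+\nabla_\omega p^1=-\nabla P^0-\bff^*
+\sum_jz_jn_j(\nabla\Phi_j^0+\Phi_j^1+\bE)\quad\text{in }G\times\mathcal F,\label{lim1}\\
\dv_\omega J_j^0=0,\qquad
J_j^0:=\chi n_j\Big(\bu^0+\frac{z_j}{\Pe_j}(\nabla\Phi_j^0+\Phi_j^1+\bE)\Big),\label{lim2}\\
\dv_x\E\bu^0=\dv_x\E J_j^0=0\ \text{ in }G,\qquad
\E\bu^0\cdot\nu=0\ \text{ on }\partial G.\label{lim3}
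\end{gather}
As $\ep\to0$, we have, two-scale in the mean,
\begin{equation}\label{conv}
\begin{gathered}
\bu^\ep\to\bu^0,\qquad\ep\nabla\bu^\ep\to\nabla_\omega\bu^0,\\
\tilde\Phi_j^\ep\to\Phi_j^0,\qquad
\chi^\ep\nabla\Phi_j^\ep\to\chi(\nabla\Phi_j^0+\Phi_j^1).
\end{gathered}
\end{equation}
Almost surely, $\tilde P^\ep\to P^0$ and $\tilde\Phi_j^\ep\to\Phi_j^0$ strongly in
$L^2(G)$.
\end{theorem}

\begin{remark}
As in \cite[Lemma 18, Proposition 20]{MP}, equation \eqref{lim1} is tested with
$\xi\in C_c^\infty(G;\mathcal W)$, which eliminates the multiplier $p^1$. We recover
$p^1$ in Remark~\ref{p1}. Equation \eqref{lim2} holds on all of $\Omega$, so it
includes the no-flux condition on the grains. The other conditions listed in \cite{MP}
are built into the spaces: $\bu^0$ and $\Phi_j^1$ vanish on $\mathcal M$,
$\dv_\omega\bu^0=0$, $\Phi_j^1$ is curl free in $\mathcal F$, and $P^0$ is
deterministic.
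\end{remark}

We first solve the limit problem. On the space of stationary solenoidal fluxes
$\mathcal S=\mathcal W\times(X^\perp)^N$, consider
\[
a(J,K)=\E\big(\nabla_\omega J_0:\nabla_\omega K_0+Q(J,K)\big).
\]
By Lemma~\ref{geom}(a), this scalar product is equivalent to that of
$\D^d\times L^2(\Omega)^{dN}$. For $\eta\in\R^{d(N+1)}$, Riesz's theorem defines
$V\eta\in\mathcal S$, and hence a matrix $\mathcal B$, by
\begin{equation}\label{cell}
a(V\eta,K)=\eta\cdot\E K\quad\text{for all }K\in\mathcal S,\qquad
\mathcal B\eta=\E(V\eta).
\end{equation}

\begin{lemma}\label{gram}
Every $e\in\R^d$ is the mean of a field $v_e\in\mathcal W$. The matrix $\mathcal B$ is
symmetric and positive definite.
\end{lemma}

\begin{proof}
We use the classical device of cutting off a vector potential. Let $y_k$ be the
barycentre of $M_k$ and put $b(y)=\sum_k\theta_k(y)(y-y_k)$. This field is stationary
and bounded in $C^2$, and $\nabla b$ is the identity on $M$. So
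\[
v_e=e-\frac1{d-1}\big(e\dv b-(e\cdot\nabla)b\big)
\]
is stationary and divergence free, vanishes on $M$, and has mean $e$.

By \eqref{cell}, $\eta'\cdot\mathcal B\eta=a(V\eta',V\eta)$, so $\mathcal B$ is a Gram
matrix. If $V\eta=0$, the choice $K=(v_{\eta_0},\dots,v_{\eta_N})$ gives $|\eta|^2=0$.
\end{proof}

\begin{lemma}\label{equiv}
Put $J^0=(\bu^0,J_1^0,\dots,J_N^0)$ and $\pi^0=(P^0,-z_1\Phi_1^0,\dots,-z_N\Phi_N^0)$.
The two-scale problem of Theorem~\ref{main} is equivalent to
\begin{equation}\label{macro}
\begin{gathered}
\pi^0\in Z,\qquad J^0=-V(\nabla\pi^0+\bff),\\
\int_G\mathcal B(\nabla\pi^0+\bff)\cdot\nabla\psi=0\quad\text{for all }\psi\in Z,
\end{gathered}
\end{equation}
and it has exactly one solution.
\end{lemma}

\begin{proof}
Testing \eqref{lim1} with $\varphi(x)v_e$ shows that $P^0\in H^1(G)$. So $\pi^0\in Z$
in both problems. Given $\pi^0$ and $\bu^0$, the formula in \eqref{lim2} is a bijection
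between $\Phi_j^1$ and $J_j^0$ in $L^2(G\times\mathcal F)^d$. The conditions
$\bu^0(x)\in\mathcal W$ and $\dv_\omega J_j^0=0$ say that $J^0(x)\in\mathcal S$. For
$K\in\mathcal S$, with $r$ the right side of \eqref{lim1}, substitution gives
\[
a(J^0,K)+(\nabla\pi^0+\bff)\cdot\E K
=\E\big(\nabla_\omega\bu^0:\nabla_\omega K_0-r\cdot K_0\big)+\sum_jz_j\E(\Phi_j^1\cdot K_j).
\]
The left side vanishes for all $K$ if and only if $J^0=-V(\nabla\pi^0+\bff)$. The right
side vanishes for all $K$ if and only if \eqref{lim1} holds and
$\Phi_j^1(x)\in X^{\perp\perp}=X$. Then $\E J^0=-\mathcal B(\nabla\pi^0+\bff)$, and
\eqref{lim3} is the last equation in \eqref{macro}. That equation has a unique solution
by Lemma~\ref{gram} and the Lax--Milgram theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose countable dense sets $\mathcal D_0\subset\D$ and $\mathcal S_0\subset\mathcal S$.
Let $\mathcal C$ contain $1$ and the components of $g$, $\nabla_\omega g$, $K$ and
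$\nabla_\omega K_0$ for $g\in\mathcal D_0$, $K\in\mathcal S_0$, and let it be stable
under multiplication by $\chi$ and $n_j^{\pm1}$. Fix a typical $\omega$ for which the
almost sure statements above hold, including those of Subsection~\ref{s21} for these
countably many fields. By \eqref{apriori} and Lemmas~\ref{twoscale}(a)
and~\ref{compact}, every sequence $\ep\to0$ has a subsequence along which
\[
J^\ep\tws J^0,\qquad\ep\partial_i\bu^\ep\tws h_i,\qquad
\tilde\pi^\ep\to\pi^0\in Z\ \text{ strongly in }L^2(G).
\]
We show that $(J^0,\pi^0)$ solves \eqref{macro}. Below, $\varphi\in C_c^\infty(G)$.

\smallskip\noindent\emph{Step 1: $J^0\in L^2(G;\mathcal S)$.}
For small $\ep$ we have $J^\ep=[\chi]_\ep J^\ep$ on $\supp\varphi$, so $J^0=\chi J^0$.
For $g\in\mathcal D_0$,
\[
\ep\nabla(\varphi[g]_\ep)=\varphi[\nabla_\omega g]_\ep+O(\ep)\quad\text{in }L^2(G).
\]
By \eqref{cons}, each $J^\ep_\alpha$ is orthogonal to this gradient. Hence
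$\int_G\varphi\,\E(J^0_\alpha\cdot\nabla_\omega g)=0$, that is,
$\dv_\omega J^0_\alpha=0$. Integrating $\ep\partial_i\bu^\ep\,\varphi[g]_\ep$ by parts
gives likewise $\E(h_ig)=-\E(J_0^0D_ig)$ for a.e.\ $x$. So $J_0^0(x)\in\D^d$ and
$h_i=D_iJ_0^0$.

\smallskip\noindent\emph{Step 2: the limit equations.}
For $K\in\mathcal S_0$, test \eqref{flux} with $\varphi[K]_\ep\in\mathcal K^\ep$. Each
$[K_\alpha]_\ep$ is divergence free in $\R^d$ and vanishes on the grains, so
integration by parts produces no boundary term:
\[
a_\ep(J^\ep,\varphi[K]_\ep)
=\sum_{\alpha=0}^N\int_G\tilde\pi_\alpha^\ep\,\nabla\varphi\cdot[K_\alpha]_\ep
-\int_G\varphi\,\bff\cdot[K]_\ep .
\]
The left side converges by the definition of $\tws$. On the right, $\tilde\pi^\ep$
converges strongly and $[K]_\ep\rightharpoonup\E K$. Thus
\[
\int_G\varphi\,a(J^0,K)=-\int_G\varphi\,(\nabla\pi^0+\bff)\cdot\E K .
\]
By density of $\mathcal S_0$, this says that $J^0=-V(\nabla\pi^0+\bff)$. Since
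$J^\ep\rightharpoonup\E J^0$, the first identity in \eqref{cons} gives the last
equation in \eqref{macro}.

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma~\ref{equiv}, the limit is the unique solution of the two-scale problem. It
depends neither on the subsequence nor on the realization, so the whole family
converges for almost every $\omega$. Moreover,
\begin{equation}\label{gradphi}
\chi^\ep\nabla\Phi_j^\ep=\frac{\Pe_j}{z_j}\Big(\frac{J_j^\ep}{n_j^\ep}-\bu^\ep\Big)-\chi^\ep\bE
\ \tws\ \frac{\Pe_j}{z_j}\Big(\frac{J_j^0}{n_j}-\bu^0\Big)-\chi\bE ,
\end{equation}
and the right side is $\chi(\nabla\Phi_j^0+\Phi_j^1)$. All our bounds are
deterministic. Lemma~\ref{twoscale}(b) therefore gives \eqref{conv}, and also
$J^\ep\to J^0$ two-scale in the mean.
\end{proof}

\begin{remark}
The theorem does not depend on our conventions, and it covers those of \cite{MP}. Note
that a.s.\ $\chi^\ep\rightharpoonup\mathbb P(\mathcal F)\in(0,1)$.

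(i) Normalizing the pressure to have mean zero over the grains shifts it by the
constant $\int_G(1-\chi^\ep)\tilde P^\ep\big/\int_G(1-\chi^\ep)$, which tends to
$\langle P^0\rangle_G=0$.

(ii) Any extension of $\Phi_j^\ep$ that is bounded in $H^1(G)$ is compact in $L^2(G)$.
It agrees with $\tilde\Phi_j^\ep$ after multiplication by $\chi^\ep$, so it has the
same limit.

(iii) In the definition of $\tilde P^\ep$, the collars may be replaced by any fluid
sets of volume at least $c$ lying within distance $C$ of their grains. The resulting
maps $q\mapsto\tilde q$ are uniformly bounded on $L^2(G)$ and tend to the identity on
$C(\overline G)$, so they preserve strong limits.
\end{remark}

\begin{remark}\label{p1}
To recover $p^1$, fix $x$ and let $r$ be the right side of \eqref{lim1}. Let
$\phi\in C_c^\infty(\R^d)^d$ be divergence free, and let $A$ be an event on which
$\supp\phi\subset F(\omega)$. The field
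$\int\phi(y)\mathbf 1_A(\mathcal T(-y)\omega)\,dy$ belongs to $\mathcal W$, and testing
with it gives
\[
\E\Big(\mathbf 1_A\int_{\R^d}\nabla_y\bu^0(x,\mathcal T(y)\omega):\nabla\phi
-r(x,\mathcal T(y)\omega)\cdot\phi\ dy\Big)=0 .
\]
So the inner integral vanishes a.s.\ on $\{\supp\phi\subset F(\omega)\}$. Apply this to
a countable dense set of such $\phi$ in each finite union of rational balls. De Rham's
theorem then gives, a.s., a pressure $p^1\in L^2_{loc}(F(\omega))$ for which the
realization of \eqref{lim1} holds in the sense of distributions. Its gradient is
stationary. We do not claim that $p^1$ itself lies in $L^2(G\times\Omega)$. This is
mentioned in the proof in \cite{MP}, but it is not part of the statement there.
\end{remark}

\section{Separation of scales and the Onsager tensor}\label{sec4}

The scales are already separated in \eqref{macro}, and it remains to return to the
physical variables. For $\bE=\nabla\Psi^{ext}$, the electrochemical potentials are
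$\mu_j=-z_j(\Phi_j^0+\Psi^{ext})$.

\begin{proposition}
The effective fluxes are divergence free in $G$ and satisfy
\[
(\E\bu^0,\E J_1^0,\dots,\E J_N^0)
=-\mathcal B\,(\nabla P^0+\bff^*,\nabla\mu_1,\dots,\nabla\mu_N),
\]
where the tensor $\mathcal B$ of \eqref{cell} is symmetric and positive definite.
\end{proposition}

\begin{proof}
We have $\nabla\mu_j=\nabla\pi_j^0+\bff_j$. Apply \eqref{macro} and Lemma~\ref{gram}.
\end{proof}

\section{Strong convergence of the fluxes}\label{sec5}

The energy identity turns \eqref{conv} into a corrector result, with no further
regularity of the data.

\begin{theorem}
Under the assumptions of Theorem~\ref{main}, as $\ep\to0$,
\[
\E\int_G\big|\bu^\ep-[\bu^0]_\ep\big|^2\to0,\qquad
\E\int_{\Ge}\big|\nabla\Phi_j^\ep-\nabla\Phi_j^0-[\Phi_j^1]_\ep\big|^2\to0 .
\]
\end{theorem}

\begin{proof}
Put $\zeta=-(\nabla\pi^0+\bff)$, so that $J^0=V\zeta$. By \eqref{cons}, and by
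\eqref{macro} with $\psi=\pi^0$,
\[
\E\,a_\ep(J^\ep,J^\ep)\to-\int_G\bff\cdot\mathcal B\zeta=\int_G\zeta\cdot\mathcal B\zeta .
\]
For $\varphi\in C_c^\infty(G)^{d(N+1)}$, let $K^\ep=[V\varphi]_\ep\in\mathcal K^\ep$.
Two-scale convergence in the mean gives
$\E\,a_\ep(J^\ep,K^\ep)\to\int_G\varphi\cdot\mathcal B\zeta$, and stationarity gives
$\E\,a_\ep(K^\ep,K^\ep)\to\int_G\varphi\cdot\mathcal B\varphi$. Hence
\[
\E\,a_\ep(J^\ep-K^\ep,J^\ep-K^\ep)\to\int_G(\zeta-\varphi)\cdot\mathcal B(\zeta-\varphi).
\]
By \eqref{coer} and the isometry property of $[\,\cdot\,]_\ep$,
\[
\limsup_{\ep\to0}\|J^\ep-[J^0]_\ep\|_{L^2(G\times\Omega)}\le C\|\zeta-\varphi\|_{L^2(G)} .
\]
Letting $\varphi\to\zeta$ shows that $J^\ep-[J^0]_\ep\to0$ in $L^2(G\times\Omega)$,
which contains the first assertion. The second follows from the formulas in
\eqref{gradphi}, because $\chi^\ep$ and $[\chi]_\ep$ differ only within distance $C\ep$
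of $\partial G$.
\end{proof}

\end{document}
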